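\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
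\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Local conservation of energy for the Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fourier system for a monatomic gas with radiation on the three-dimensional torus. The specific heat of the degenerate gas obeys Sommerfeld's bound, and the viscosity grows like $\vt^\Lambda$, $7/4<\Lambda\le 11/4$. For arbitrary data of finite energy, we construct a global weak solution whose energy flux, including the cubic term $\vr|\vu|^3$, is integrable. The total energy equation holds in the sense of distributions in every region free of vacuum. The proof rests on a new a priori estimate that uses viscous heating to prevent concentration of the energy flux.
\end{abstract}

\section{Introduction}

The energy contained in a part of a fluid can change only by flowing through the boundary of that part. This is the First law of thermodynamics, and every model of an open fluid system is built on it. The weak solutions of the large data theory of compressible, viscous, and heat conducting fluids are not known to obey it. They satisfy an entropy (or thermal energy) inequality, together with a balance of energy \emph{integrated over the whole domain}, see Feireisl \cite{Fe} and Feireisl and Novotn\'y \cite{FeNo}. The same is true of the solutions with in/out flow boundary conditions constructed by Feireisl and Novotn\'y in \cite{FeNoB}, which is our point of departure. Such a formulation does not prevent energy from disappearing at one place and reappearing as heat, at the same instant, at another.

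The reason for this state of affairs is that the energy flux is not known to be an integrable function. In the present paper we prove its integrability for the monatomic gas of \cite{FeNo}, \cite{FeNoB}, in a range of transport coefficients, and we recover the local form of the First law away from vacuum.

\subsection{Field equations}

Let $\Omega=(R/\mathbb{Z})^3$. The density $\vr$, the velocity $\vu$, and the absolute temperature $\vt$ obey the conservation laws
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS, \label{i2}\\
\partial_tE+\Div\big[(E+p)\vu+\vc q-\bS\vu\big]&=0,\qquad E=\frac12\vr|\vu|^2+\vr e. \label{i3}
\end{align}
The viscous stress and the heat flux are given by the laws of Newton and Fourier,
\begin{equation}\label{i4}
\bS=2\mu(\vt)\bD_0\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vc q=-\kappa(\vt)\Grad\vt,
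\end{equation}
where $\bD\vu$ is the symmetric gradient and $\bD_0\vu$ its traceless part. The pressure $p$, the internal energy $e$, and the entropy $s$ satisfy Gibbs' equation $\vt Ds=De+pD(1/\vr)$. For weak solutions, the Second law takes the form
\begin{equation}\label{i5}
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\frac{\vc q}{\vt}\Big)\ge\frac1\vt\Big(\bS:\bD\vu-\frac{\vc q\cdot\Grad\vt}{\vt}\Big).
\end{equation}

\subsection{The energy flux}

If $p\approx\vr^\gamma$ at large densities, the energy and the entropy provide at best
\[
\vr\in L^\infty(0,T;L^\gamma),\qquad \sqrt\vr\vu\in L^\infty(0,T;L^2),\qquad \vu\in L^2(0,T;W^{1,2}).
\]
H\"older's inequality then gives $\vr|\vu|^3\in L^1$ for $\gamma\ge3$, whereas a monatomic gas has $\gamma=5/3$.

Equation \eqref{i3} has been obtained in situations where this gap can be avoided. For incompressible fluids, see Bul\'\i\v cek, Feireisl, and M\'alek \cite{BuFeMa}. For steady flows, see the survey by Mucha, Pokorn\'y, and Zatorska \cite{MPZ}. Bresch and Desjardins \cite{BrDe} treat time dependent compressible flows. They use a special dependence of the viscosities on the density, which yields a bound on $\Grad\vr$, and a cold pressure that is singular at vacuum. In the barotropic case, the theory of Lions \cite{Li} and Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP} has recently been extended below $\gamma=3/2$ by Hong, Peng, and Zhu \cite{HPZ} and by Liu and Zhang \cite{LZ}. Their estimates concern the quadratic flux $\vr\vu\otimes\vu$. We know of no earlier large data bound on the cubic flux for time dependent three-dimensional flows with $\gamma=5/3$ and Newtonian viscosities independent of the density.

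\subsection{Viscous heating as a source of estimates}

A large energy flux requires a small packet of energy that moves fast relative to its surroundings. The shear around such a packet heats the fluid, and a hot gas is more viscous. Accordingly, we split the velocity gradient at each length scale into two parts. The \emph{hot} part is small, because it enters the entropy production with a large weight. The \emph{cold} part is controlled by the rate at which heat can be removed. We estimate that rate by testing the renormalized thermal energy inequality of \cite{Fe} with a cut-off that follows the packet. The cut-off is a function of the mollified total energy, so its time derivative is bounded by the very flux we are estimating. The resulting inequality is sublinear and therefore closes.

The argument is arranged in the following way.
\begin{itemize}
\item Section \ref{w} contains the hypotheses, the weak formulation, and the main result.
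\item In Section \ref{A}, we construct approximate solutions that conserve energy locally.
\item In Section \ref{F}, we prove the bound on the energy flux.
\item In Section \ref{L}, we pass to the limit.
\end{itemize}

\section{Weak formulation and main result}\label{w}

\subsection{Constitutive relations}

We use the equation of state of \cite{FeNo}, \cite{FeNoB}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{w1}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\end{equation}
Here $P\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{w2}
0<\frac53P(Z)-P'(Z)Z\le c\min\{Z,Z^{1/3}\}\ \mbox{ for } Z>0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,
\end{equation}
\begin{equation}\label{w3}
\mathcal S(Z)=\frac32\int_Z^\infty\frac{\frac53P(z)-P'(z)z}{z^2}\,{\rm d}z .
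\end{equation}
The bound by $Z^{1/3}$ is a quantitative form of the Third law of thermodynamics. It says that the specific heat of the degenerate gas vanishes at least linearly with the temperature. This is Sommerfeld's law, and the ideal Fermi gas satisfies \eqref{w2}, see \cite[Chapter V]{LL}.

The transport coefficients belong to $C[0,\infty)\cap C^\infty(0,\infty)$ and satisfy
\begin{equation}\label{w4}
\begin{gathered}
c^{-1}(1+\vt^\Lambda)\le\mu(\vt)\le c(1+\vt^\Lambda),\qquad 0\le\eta(\vt)\le c(1+\vt^\Lambda),\qquad \frac74<\Lambda\le\frac{11}4,\\
c^{-1}(1+\vt^3)\le\kappa(\vt)\le c(1+\vt^3).
\end{gathered}
\end{equation}
The conductivity is that of \cite{FeNoB}, and the bulk viscosity may vanish. The shear viscosity grows faster than in \cite{FeNoB}, where $\Lambda\le1$. The range \eqref{w4} contains the value $\Lambda=5/2$ of a fully ionized gas, see Spitzer \cite{Sp}.

\subsection{Weak solutions}

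We consider initial data such that
\begin{equation}\label{w5}
0\le\vr_0\in L^{5/3}(\Omega),\quad \int_\Omega\vr_0\dx>0,\quad \frac{|(\vr\vu)_0|^2}{\vr_0}\in L^1(\Omega),\quad 0<\vt_0\in L^4(\Omega),
\end{equation}
where $(\vr\vu)_0=0$ on $\{\vr_0=0\}$. The corresponding energy density is $E_0$.

We write $\iint$ for the integral over $(0,T)\times\Omega$ and $\|\cdot\|_q$ for the norm of $L^q((0,T)\times\Omega)$. A relation $\partial_tf+\Div\vc g=h$, or $\ge h$, holds \emph{weakly} if it holds when tested with any $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$, the initial value of $f$ being determined by the data.

\begin{Definition}[Weak solution]\label{D}
A trio $(\vr,\vu,\vt)$ is a \emph{weak solution} in $(0,T)\times\Omega$ if it has the following properties.
\begin{itemize}
\item {\bf Regularity.} $\vr\ge0$ and $\vt>0$ a.e., $E\in L^\infty(0,T;L^1)$, and $\vu,\ \vt^{3/2},\ \log\vt\in L^2(0,T;W^{1,2})$.
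\item {\bf Equation of continuity.} Equation \eqref{i1} holds weakly, and so does
\[
\partial_tb(\vr)+\Div(b(\vr)\vu)+(\vr b'(\vr)-b(\vr))\Div\vu=0
\]
for any $b\in C^1[0,\infty)$ with compactly supported derivative.
\item {\bf Momentum equation.} Equation \eqref{i2} holds weakly.
\item {\bf Entropy inequality.} Inequality \eqref{i5} holds weakly.
\item {\bf Total energy balance.} $\int_\Omega E(\tau)\dx=\int_\Omega E_0\dx$ for a.a. $\tau\in(0,T)$.
\end{itemize}
\end{Definition}

This is the concept of \cite{FeNo}, \cite{FeNoB} in the periodic setting.

\subsection{Main result}

\begin{Theorem}[Global existence and local conservation of energy]\label{T}
Let \eqref{w1}--\eqref{w5} hold and let $T>0$. Then there is a weak solution $(\vr,\vu,\vt)$ in $(0,T)\times\Omega$ with the following additional properties.
\begin{enumerate}
\item The energy flux is integrable:
\begin{equation}\label{T1}
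\iint\Big(\vr|\vu|^3+(\vr e+p)|\vu|+|\bS||\vu|+|\vc q|\Big)\le C .
\end{equation}
\item There is a finite vector measure $\mathfrak F$ on $[0,T)\times\Omega$ such that
\begin{equation}\label{T2}
\partial_tE+\Div\big[(E+p)\vu+\vc q-\bS\vu+\mathfrak F\big]=0\quad\mbox{weakly},
\end{equation}
and, for any $\varphi\in C^1_c([0,T)\times\Omega)$ with $0\le\varphi\le1$,
\begin{equation}\label{T3}
\int\varphi\,{\rm d}|\mathfrak F|\le C\Big(\esssup_{t\in(0,T)}\int_{\{\vr(t,\cdot)=0\}}\varphi(t,x)\dx\Big)^\nu .
\end{equation}
\end{enumerate}
Here $\nu=\nu(\Lambda)>0$, and $C$ depends only on $T$, the constitutive functions, and the total mass, energy, and entropy of the data.

In particular, the energy equation \eqref{i3} holds in the sense of distributions in every open subset of $(0,T)\times\Omega$ in which $\vr>0$ a.e.
\end{Theorem}

No positive lower bound on the density is required in the last statement. Thus either the solution satisfies the full system \eqref{i1}--\eqref{i3}, together with the entropy inequality, or it contains a vacuum of positive measure.

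In what follows, $A\lesssim B$ means $A\le CB$ with a constant of the type described in Theorem \ref{T}. A bar denotes the mean with respect to the Young measure generated by the sequence under consideration. For equi-integrable quantities, this is the weak limit. We set $\Cov(f,g)=\Ov{f\cdot g}-\Ov f\cdot\Ov g$ and $\Var(f)=\Cov(f,f)$. Subsequences are not relabeled.

\section{Approximate problem}\label{A}

\subsection{Cold and thermal energy}

Put
\[
W(\vr)=\frac32p_\infty\vr^{5/3},\qquad \pi=p-\frac23W=\pi_M+\frac a3\vt^4,\qquad Q=\vr e-W=\frac32\pi_M+a\vt^4 .
\]
A direct computation gives
\[
\pi_M=\vr^{5/3}\int_Z^\infty\frac{\frac53P(z)-P'(z)z}{z^{8/3}}\,{\rm d}z,\qquad
\vt\partial_\vt\pi_M=\frac32\vt^{5/2}\Big(\frac53P(Z)-P'(Z)Z\Big),
\]
and $\vr\partial_\vr\pi_M=\frac53\pi_M-\frac23\vt\partial_\vt\pi_M$. Hence $\pi_M\ge0$, $\partial_\vt\pi_M\ge0$, and
\begin{equation}\label{A1}
\pi_M+\vt\partial_\vt\pi_M+\vr|\partial_\vr\pi_M|\lesssim\min\{\vr\vt,\ \vr^{1/3}\vt^2\}.
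\end{equation}
In particular, both $p$ and $\vr e$ are comparable to $\vr^{5/3}+\vt^4$. Moreover,
\begin{equation}\label{A2}
Q+\pi-\vr\partial_\vr Q=\vt\partial_\vt\pi,\qquad
0\le\vr s=\int_0^\vt\frac{\partial_\vt Q(\vr,z)}{z}\,{\rm d}z\lesssim\vt^3+\vr^{1/3}\vt .
\end{equation}
Since \eqref{w2} implies $P'(Z)\gtrsim Z^{2/3}$, we also have
\begin{equation}\label{A3}
W'+\partial_\vr Q=\frac32\partial_\vr p\gtrsim\vr^{2/3}.
\end{equation}

\subsection{Approximation scheme}

For $\delta,\omega,\ep\in(0,1)$, set
\[
\bS_\delta=\bS+\delta(1+\vt^\Lambda)\Div\vu\,\mathbb I,\qquad \bX=\omega|\bD\vu|^4\bD\vu,\qquad \vm=(\delta+\vr)\vu,
\]
and consider the system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=-\omega\vr^2,\label{A4}\\
\partial_t\vm+\Div(\vr\vu\otimes\vu)+\Grad p+\omega\vr^2\vu+\ep\Del^{10}\vu&=\Div(\bS_\delta+\bX),\label{A5}\\
\partial_tQ+\Div(Q\vu)+\pi\Div\vu+\Div\vc q&=f,\label{A6}
\end{align}
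where
\[
f=(\bS_\delta+\bX):\bD\vu+\omega\vr^2\Big(\frac12|\vu|^2+W'(\vr)\Big).
\]
The data $\vr_{0,\delta}$, $\vt_{0,\delta}$ are smooth and positive, and $\vu_{0,\delta}$ is a trigonometric polynomial. We choose them so that, as $\delta\to0$,
\[
\vr_{0,\delta}\to\vr_0\ \mbox{in } L^{5/3},\quad \vt_{0,\delta}\to\vt_0\ \mbox{in } L^4,\quad
\sqrt{\vr_{0,\delta}}\,\vu_{0,\delta}\to\frac{(\vr\vu)_0}{\sqrt{\vr_0}}\ \mbox{ and }\ \sqrt\delta\,\vu_{0,\delta}\to0\ \mbox{in } L^2 .
\]
The approximate energy and entropy production are
\[
\cE=\frac12(\delta+\vr)|\vu|^2+\vr e,\qquad \sigma=\frac{\bS_\delta:\bD\vu}{\vt}+\frac{\kappa|\Grad\vt|^2}{\vt^2}.
\]

For smooth positive solutions, \eqref{A2} and \eqref{A4} turn \eqref{A6} into
\begin{equation}\label{A7}
\partial_\vt Q\,(\partial_t\vt+\vu\cdot\Grad\vt)+\vt\partial_\vt\pi\,\Div\vu-\Div(\kappa\Grad\vt)=f+\omega\vr^2\partial_\vr Q .
\end{equation}
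By \eqref{A3}, the right-hand side is at least $\bS_\delta:\bD\vu$. Multiplication by a non-increasing function $h(\vt)\ge0$ therefore gives
\begin{equation}\label{A8}
\partial_tQ_h+\Div(Q_h\vu)+\pi_h\Div\vu+\omega\vr^2\partial_\vr Q_h-\Del K_h\ge h\,\bS_\delta:\bD\vu-h'\kappa|\Grad\vt|^2,
\end{equation}
where
\[
Q_h=\int_0^\vt h(z)\partial_\vt Q(\vr,z)\,{\rm d}z,\qquad \pi_h=h\vt\partial_\vt\pi+\vr\partial_\vr Q_h-Q_h,\qquad K_h'(\vt)=h(\vt)\kappa(\vt).
\]
For bounded $h$, we estimate $\partial_\vr Q_h=h\partial_\vr Q-\int_0^\vt h'\partial_\vr Q\,{\rm d}z$ by means of \eqref{A1}. For $h=1/\vt$, we have $Q_h=\vr s$, $\pi_h=0$, and $|\vr\partial_\vr Q_h|=|\vr s-\partial_\vt\pi|\lesssim\vr^{1/3}\vt$. In that case \eqref{A8} is the entropy inequality, with an error of order $\omega\vr^{4/3}\vt$.

\begin{Proposition}[Approximate solutions]\label{PA}
For any sufficiently small $\delta>0$, there are $\omega\in(0,1)$ and a trio $(\vr,\vu,\vt)$, with $0\le\vr\in L^6((0,T)\times\Omega)$, $\vu\in L^6(0,T;W^{1,6})$, and $\vt>0$, such that the following relations hold weakly:
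\begin{itemize}
\item equations \eqref{A4}--\eqref{A6} with $\ep=0$;
\item inequality \eqref{A8} for $h=1/\vt$ and for any non-increasing $h\in C_c^1[0,\infty)$;
\item the energy equation
\begin{equation}\label{A9}
\partial_t\cE+\Div\vc F=0,\qquad \vc F=\Big(\frac12\vr|\vu|^2+\vr e+p\Big)\vu+\vc q-(\bS_\delta+\bX)\vu .
\end{equation}
\end{itemize}
Moreover, uniformly in $\delta$,
\begin{gather}
\|\cE\|_{L^\infty(0,T;L^1)}+\|\sigma\|_1+\|(\vu,\vt^{3/2},\log\vt)\|_{L^2(0,T;W^{1,2})}\lesssim1,\label{B1}\\
\|\vt\|_{17/3}+\|\vc q\|_{17/16}+\|\bS_\delta\|_{6/5}+\|\bS_\delta\|_{L^2(0,T;L^{32/31})}\lesssim1,\label{B2}\\
\|\bX\|_{6/5}+\|\omega\vr\|_2+\iint\Big(|\bX||\vu|+\omega\vr^2(1+|\vu|)+\omega\vr^{4/3}\vt\Big)\le\delta.\label{B3}
\end{gather}
\end{Proposition}

In this class, equation \eqref{A4} can be renormalized by the theory of DiPerna and Lions \cite{DL}. The proof of Proposition \ref{PA} occupies the rest of this section.

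\subsection{Galerkin approximation and a priori bounds}

We first project \eqref{A5} onto the trigonometric polynomials of degree at most $n$. For a given velocity in this space, Lipschitz in time, equation \eqref{A4} has a positive solution, smooth in $x$, given by the method of characteristics. In \eqref{A7} we have $0\le\partial_\vt\pi\le\partial_\vt Q$ and $\partial_\vt Q\ge4a\vt^3$. The right-hand side is non-negative and grows at most like $\vt^\Lambda$. The maximum principle thus confines $\vt$ between $C^{-1}\exp(-Ct)$ and $C\exp(Ct)$.

Written for the unknown $\int_0^\vt\kappa$, equation \eqref{A7} is then uniformly parabolic. It has a unique classical solution by the Krylov--Safonov and Schauder estimates \cite{Lie}. The usual fixed point argument, cf. \cite[Section 3.4]{FeNo}, gives a local solution of the coupled problem. This solution satisfies
\begin{equation}\label{A10}
\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac12(\delta+\vr)|\vu|^2+W\Big)\dx+\int_\Omega\big(f+\ep|\Del^5\vu|^2\big)\dx=\int_\Omega\pi\Div\vu\dx .
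\end{equation}
Adding \eqref{A6}, we get
\begin{equation}\label{A11}
\sup_t\int_\Omega\cE\dx+\ep\iint|\Del^5\vu|^2\lesssim1 .
\end{equation}
In particular, $\vu$ stays bounded in $L^2(\Omega)$ and the solution extends to $[0,T]$.

\subsubsection{Choice of $\omega$}

Let $Y=\iint\big(f+(1+\vt)^{5/3}|\Grad\vt|^2\big)$. By Sobolev's inequality and \eqref{A11},
\[
\iint\vt^{19/3}\le\int_0^T\|\vt^{11/6}\|^2_{L^6(\Omega)}\|\vt^4\|^{2/3}_{L^1(\Omega)}\,{\rm d}t\lesssim1+Y .
\]
We integrate \eqref{A10}, and \eqref{A8} with $h=(1+\vt)^{-1/3}$. As $8-\Lambda<25/4$, this yields
\[
Y\lesssim1+\iint(\vt^4+\vr^{2/3})|\Div\vu|+\omega\iint\vr^{4/3}\vt^2
\lesssim1+\delta^{-1/2}Y^{1/2}\Big(1+\iint\vt^{25/4}\Big)^{1/2}.
\]
Since $25/4<19/3$, we have $Y\le C(\delta)$, independently of $n$, $\ep$, and $\omega$. Consequently,
\begin{equation}\label{A12}
\omega\iint\Big(|\bD\vu|^6+\vr^{8/3}+\vr^2|\vu|^2\Big)\le C(\delta).
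\end{equation}
It follows that $\|\bX\|_{6/5}\le C(\delta)\omega^{1/6}$. Korn's inequality and the interpolation inequality $\|\vu\|^2_{L^6(\Omega)}\lesssim\|\vu\|_{L^2(\Omega)}\|\vu\|_{W^{1,6}(\Omega)}$ give $\|\vu\|_6\le C(\delta)\omega^{-1/12}$. By H\"older's inequality, every term in \eqref{B3} is at most $C(\delta)$ times a positive power of $\omega$. \emph{We fix $\omega=\omega(\delta)$ so that \eqref{B3} holds.}

Multiplying \eqref{A4} by $5\vr^4$, we obtain
\[
\frac{\rm d}{{\rm d}t}\int_\Omega\vr^5\dx+5\omega\int_\Omega\vr^6\dx=-4\int_\Omega\vr^5\Div\vu\dx .
\]
Together with \eqref{A12} and the Gagliardo--Nirenberg inequality, this gives
\begin{equation}\label{A13}
\|\vr\|_6+\|\vu\|_{L^6(0,T;W^{1,6})}+\|\vu\|_{10}\le C(\delta).
\end{equation}

\subsubsection{Bounds independent of $\delta$}

The entropy inequality, \eqref{A2}, and \eqref{B3} give $\|\sigma\|_1\lesssim1$. By \eqref{w4},
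\begin{equation}\label{A14}
\begin{gathered}
(1+\vt)^{\Lambda-1}|\bD_0\vu|^2+|\Grad\vt^{3/2}|^2+|\Grad\log\vt|^2\lesssim\sigma,\\
|\bS_\delta|^2\lesssim(1+\vt)^{1+\Lambda}\sigma,\qquad |\vc q|^2\lesssim(1+\vt)^5\sigma .
\end{gathered}
\end{equation}
For small $\delta$, the total mass and the total entropy stay bounded away from zero, by \eqref{B3}. The first fact and the Korn--Poincar\'e inequality give the bound on $\vu$ in \eqref{B1}. Since $\vr s$ is bounded in $L^\infty(0,T;L^{4/3})$, the second fact and \eqref{A2} show that $|\{\vt(t,\cdot)\ge c\}|\ge c$ for all $t$ and some $c>0$. This gives the bound on $\log\vt$.

Interpolation between $L^3(0,T;L^9)$ and $L^\infty(0,T;L^4)$ bounds $\|\vt\|_{17/3}$. The rest of \eqref{B2} follows from \eqref{A14}, because $1+\Lambda\le15/4<34/9$. All these bounds are inherited by the limits constructed below.

\subsection{Two auxiliary results}

We repeatedly use the following form of the Aubin--Lions lemma, see \cite{Si}.
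\begin{quote}
(AL) Let $g_n$ be bounded in $L^\infty(0,T;L^q)$, $q>6/5$, and let $\partial_tg_n$ be bounded as measures with values in some $W^{-k,2}$. Then $g_n$ is precompact in $L^2(0,T;W^{-1,2})$. Hence we may pass to the limit in its product with any sequence that converges weakly in $L^2(0,T;W^{1,2})$.
\end{quote}
The first lemma is the argument of \cite[Chapter 3]{FeNo}.

\begin{Lemma}\label{LT}
Consider a sequence of trios that satisfy \eqref{B1}--\eqref{B3}, the renormalized form of \eqref{A4}, and \eqref{A8} with $h=1/\vt$. The parameters may vary along the sequence. Then a subsequence of the temperatures converges a.e. to a positive function.
\end{Lemma}

\begin{proof}
Let $G$ be bounded and Lipschitz, so that $G(\vt_n)$ is bounded in $L^2(0,T;W^{1,2})$. By (AL), $\Cov(b(\vr),G(\vt))=0$ for any $b\in C_c^1[0,\infty)$. Therefore the Young measure of $(\vr_n,\vt_n)$ is a product $\nu_1\otimes\nu_2$.

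The entropy inequality is an equation with a non-negative measure on the right-hand side, and the mass of this measure is bounded. So (AL) applies to $\vr s$ as well, and $\Cov(\vr s,G(\vt))=0$. The function $z\mapsto\int\vr s(\vr,z)\,{\rm d}\nu_1(\vr)$ is strictly increasing. Taking $G$ strictly increasing, we see that $\nu_2$ is a Dirac mass. Positivity follows from the bound on $\log\vt_n$.
\end{proof}

\begin{Lemma}\label{LK}
Let $\mathcal X$ be either $L^6(0,T;W^{1,6})$ or its intersection with $L^2(0,T;W^{10,2})$. Suppose that $0\le\vr\in L^6$, $\vu\in\mathcal X$, $g\in L^3$, $\vc G\in\mathcal X'$, and that
\[
\partial_t\vr+\Div(\vr\vu)=-g,\qquad \partial_t\vm+\Div(\vr\vu\otimes\vu)+g\vu=\vc G,\qquad \vm=(\delta+\vr)\vu,
\]
weakly, with smooth initial data. Then $k=\frac12(\delta+\vr)|\vu|^2$ satisfies
\[
-\iint\Big(k\partial_t\varphi+\frac12\vr|\vu|^2\vu\cdot\Grad\varphi-\frac12g|\vu|^2\varphi\Big)-\int_\Omega k_0\varphi(0)\dx=\langle\vc G,\varphi\vu\rangle
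\]
for any $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$.
\end{Lemma}

\begin{proof}
Extend $\vr$ and $\vu$ to $t<0$ by their initial values. Extend $\varphi$ as a non-negative Lipschitz function of time, smooth in $x$, with compact support. For any $\tau\ne0$,
\[
\begin{split}
k(t+\tau)-k(t)={}&\big(\vm(t+\tau)-\vm(t)\big)\cdot\vu(t)-\frac12\big(\vr(t+\tau)-\vr(t)\big)|\vu(t)|^2\\
&+\frac12\big(\delta+\vr(t+\tau)\big)|\vu(t+\tau)-\vu(t)|^2 .
\end{split}
\]
Multiply by $\varphi/\tau$ and integrate. The difference quotients of $\vm$ and $\vr$ are time averages of $\partial_t\vm\in\mathcal X'$ and $\partial_t\vr\in L^3(0,T;W^{-1,3})$, so they converge in these spaces, locally in time. The last term has the sign of $\tau$. Letting $\tau\to0+$ and $\tau\to0-$, we obtain two opposite inequalities, whence
\[
-\iint k\partial_t\varphi-\int_\Omega k_0\varphi(0)\dx=\langle\partial_t\vm,\varphi\vu\rangle-\frac12\langle\partial_t\vr,\varphi|\vu|^2\rangle .
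\]
It remains to insert the equations.
\end{proof}

\subsection{Solvability of the approximate problem}

\subsubsection{The limit $n\to\infty$}

The velocities are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{10,2})$. Hence the densities are bounded in $L^\infty(0,T;W^{1,\infty})$ and converge uniformly. Applying (AL) to the projection of $\vm_n$, we get $\iint(\delta+\vr_n)|\vu_n|^2\to\iint(\delta+\vr)|\vu|^2$. Thus $\vu_n\to\vu$ in $L^2$ and, by interpolation, in $L^6(0,T;W^{3,2})\subset L^6(0,T;W^{1,\infty})$.

Lemma \ref{LT} gives $\vt_n\to\vt$ in $L^q$ for $q<17/3$. As $2\Lambda<17/3$, we may pass to the limit in \eqref{A4}--\eqref{A6}. Using weak lower semi-continuity of the right-hand side, we also obtain \eqref{A8} for the functions $h$ listed in Proposition \ref{PA}.

\subsubsection{The limit $\ep\to0$}

Here the constants may depend on $\delta$. By (AL), $\iint(\delta+\vr_\ep)|\vu_\ep-\vu|^2\to0$, so $\vu_\ep\to\vu$ in $L^q$ for $q<10$. Also, $\vt_\ep\to\vt$ a.e. To handle the density we combine monotonicity of the stress with a transport equation for the energy defect, an idea taken from \cite{BrBu}, \cite{FeLiMa}.

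The total stress $\mathbb T=\bS_\delta+\bX$ is bounded in $L^{6/5}$, and $p$ is bounded in $L^{17/12}$. We apply Lemma \ref{LK} to the solutions with $\ep>0$, and also to their weak limit, for which $g=\omega\Ov{\vr^2}$ and $\vc G=\Div\Ov{\mathbb T}-\Grad\Ov p$. By \eqref{A11} and interpolation, $\sqrt\ep\,\vu_\ep\to0$ in $L^2(0,T;W^{9,2})$. Hence
\[
\liminf_{\ep\to0}\ \ep\iint\Del^5\vu_\ep\cdot\Del^5(\varphi\vu_\ep)\ge0 .
\]
Comparing the two identities, we get
\[
\limsup_{\ep\to0}\iint\varphi\,\mathbb T_\ep:\bD\vu_\ep\le\iint\varphi\Big(\Ov{\mathbb T}:\bD\vu+\Cov(p,\Div\vu)\Big).
\]
The stress is strongly monotone, and $\mathbb T(\vt_\ep,\bD\vu)\to\mathbb T(\vt,\bD\vu)$ in $L^{6/5}$. Therefore
\begin{equation}\label{A15}
c\limsup_{\ep\to0}\iint\varphi\Big(|\bD\vu_\ep-\bD\vu|^2+|\bD\vu_\ep-\bD\vu|^6\Big)\le\iint\varphi\,\Cov(p,\Div\vu).
\end{equation}
In particular, $\Cov(p,\Div\vu)\ge c\Var(\Div\vu)$ a.e.

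Let $\mathcal D=\Ov W-W(\vr)\ge0$. By \eqref{A1}, $|\partial_\vr\pi|\lesssim\vt^{5/4}\vr^{-1/6}$. Moreover,
\[
(z^{5/6}-\vr^{5/6})^2\lesssim W(z)-W(\vr)-W'(\vr)(z-\vr).
\]
Thus $\Var(\pi)\lesssim\vt^{5/2}\mathcal D$, and
\[
\frac23\Cov(W,\Div\vu)\ge c\Var(\Div\vu)-\Cov(\pi,\Div\vu)\ge-C\vt^{5/2}\mathcal D .
\]
We renormalize \eqref{A4} by $W$, before and after the limit, and subtract:
\[
\partial_t\mathcal D+\Div(\mathcal D\vu)+\frac23\mathcal D\,\Div\vu+\frac23\Cov(W,\Div\vu)=-\omega\Big(\Ov{\vr^2W'}-\Ov{\vr^2}\,W'(\vr)\Big).
\]
The right-hand side is non-positive by Jensen's inequality. Consequently,
\[
\partial_t\mathcal D+\Div(\mathcal D\vu)\le G\mathcal D,\qquad \mathcal D(0)=0,\qquad G=C(|\Div\vu|+\vt^{5/2})\in L^2,
\]
where $\mathcal D\in L^{18/5}$.

We mollify this inequality and the inequality $\partial_t\vr+\Div(\vr\vu)\le0$ in space. The commutators tend to zero in $L^1$, see \cite{DL}. We then apply the chain rule to the function $\min\{\vr,j\mathcal D\}$, which is monotone and homogeneous of degree one. Removing the mollification, we find
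\[
\int_\Omega\min\{\vr,j\mathcal D\}(\tau)\dx\le\iint_{\{0<j\mathcal D\le\vr\}}G\vr\longrightarrow0\quad\mbox{as } j\to\infty .
\]
So $\mathcal D=0$ on $\{\vr>0\}$. On $\{\vr=0\}$, the non-negative functions $\vr_\ep$ tend to zero in $L^1$. Hence $\vr_\ep\to\vr$ in measure, and \eqref{A15} gives $\bD\vu_\ep\to\bD\vu$ in $L^6_{\rm loc}([0,T)\times\Omega)$.

We can now pass to the limit in \eqref{A4}--\eqref{A6} and \eqref{A8}. The sum of \eqref{A6}, the identity of Lemma \ref{LK}, and equation \eqref{A4} renormalized by $W$ is \eqref{A9}. This proves Proposition \ref{PA}.

\section{Bounds on the energy flux}\label{F}

Throughout this section, $(\vr,\vu,\vt)$ is a solution given by Proposition \ref{PA}, and all constants are independent of $\delta$. Put
\[
\Phi=1+\iint\big(\cE+|\bS_\delta|\big)|\vu| .
\]
This is finite, since $\vu\in L^6(0,T;L^\infty)$. We have
\begin{equation}\label{F1}
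\|\vc F\|_1\lesssim\Phi,\qquad \big\|(\delta+\vr)|\vu|^2\big\|_{6/5}\lesssim\Phi^{5/6},\qquad |\vm|\lesssim1+\cE^{4/5}.
\end{equation}
For the second bound, note that $(\vr|\vu|^2)^{6/5}=(\vr|\vu|^2)^{7/10}\vr^{1/2}|\vu|\lesssim\cE|\vu|$, and that $\sqrt\delta\,\vu$ is bounded in $L^{10/3}$.

\subsection{Mollified energy}

Let $\alpha\in(0,1)$ be a small number, to be fixed in terms of $\Lambda$. We use a kernel with a slowly decaying tail,
\[
\Gamma(x)=c_\alpha(1+|x|^2)^{-(3+\alpha)/2},\qquad \int_{R^3}\Gamma\dx=1,\qquad \Gamma_r=r^{-3}\Gamma(\cdot/r),\qquad [g]_r=\Gamma_r*g .
\]
Fix $0<r\le1$ and set $H=[\cE]_r$. Since $|\nabla\Gamma|+|\nabla^2\Gamma|\lesssim\Gamma$, relations \eqref{A9} and \eqref{B1} give
\begin{equation}\label{F2}
H\le C_0r^{-3},\qquad r|\Grad H|+r^2|\Grad^2H|\lesssim H,\qquad |\partial_tH|\lesssim r^{-1}[\,|\vc F|\,]_r .
\end{equation}
Smooth functions of $H$ belong to $W^{1,1}(0,T;C^2(\Omega))$, so they can be used as test functions.

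\subsection{Pressure}

The first estimate limits the time for which energy can stay concentrated. At $M\approx r^{-3}$, it gains the factor $M^{-1/5}$. This is the gain of Serre's bound $\vr^{1/3}p\in L^1$ for inviscid gases \cite{Se}. Here it is elementary, because we allow the factor $\Phi$.

\begin{Lemma}\label{LP}
For any $M>0$, the space-time measure of $\{H>M\}$ satisfies
\[
M\,|\{H>M\}|\lesssim\min\big\{1,\ \Phi M^{-8/15}r^{-1-\alpha}\big\}.
\]
\end{Lemma}

\begin{proof}
The first bound is Chebyshev's inequality. Let $R=C_1M^{-1/3}$, where $C_1\ge C_0^{1/3}$ is a large constant. If $R<r$, the set is empty. If $R>1$, the second bound follows from the first. So we may assume $r\le R\le1$.

Let $\zeta_R$ be a standard radial mollifier supported in the ball of radius $R$. Let $\vc k$ be the gradient of the Newtonian potential of $\delta_0-\zeta_R$ in $R^3$, where $\delta_0$ is the Dirac mass. Then $\Div\vc k=\delta_0-\zeta_R$, $|\vc k|\lesssim|x|^{-2}$, and $\vc k=0$ for $|x|>R$. We claim that
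\begin{equation}\label{F3}
|\vc k|*\Gamma_r\lesssim R\,(R/r)^\alpha\,\Gamma_r .
\end{equation}
For $|x|\ge2R$, the left-hand side is $\lesssim R\,\Gamma_r(x)$. For $|x|\le2R$, split the integral $\int|\vc k(y)|\Gamma_r(x-y)\,{\rm d}y$ at $|y|=(r+|x|)/2$. Both parts are $\lesssim(r+|x|)^{-2}$. As $\Gamma_r\approx r^\alpha(r+|x|)^{-3-\alpha}$, the claim follows.

Take a smooth $\chi$ with $1_{[1,\infty)}\le\chi\le1_{[1/2,\infty)}$, and set
\[
w=\chi(H/M),\qquad Y=M\iint w,\qquad \bpsi=\vc k*[w]_r .
\]
Then $|\bpsi|\lesssim R$. By the Calder\'on--Zygmund inequality, $\|\Grad\bpsi\|_6\lesssim\|w\|_6\le(Y/M)^{1/6}$. Since $\vr e\le3p$ and $\zeta_R*[p]_r\lesssim R^{-3}$, we have
\[
\frac Y2\le\iint Hw\le\frac12\iint(\delta+\vr)|\vu|^2[w]_r+3\iint p\,\Div\bpsi+CR^{-3}\frac YM .
\]
We fix $C_1$ so large that the last term is at most $Y/4$. Testing \eqref{A5} with $\bpsi$ and using \eqref{B2}, \eqref{B3}, and \eqref{F1}, we obtain
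\[
Y\lesssim\Phi^{5/6}(Y/M)^{1/6}+R+\iint|\vm||\partial_t\bpsi| .
\]
Where $\partial_tw\ne0$, we have $H\le M$, and therefore $[\,|\vm|\,]_r\lesssim M^{4/5}$ by Jensen's inequality. Hence \eqref{F2} and \eqref{F3} yield
\[
\iint|\vm||\partial_t\bpsi|\lesssim R\Big(\frac Rr\Big)^\alpha\iint[\,|\vm|\,]_r|\partial_tw|\lesssim\Phi M^{-1/5}\Big(\frac Rr\Big)^{1+\alpha}.
\]
Young's inequality now gives $Y\lesssim\Phi M^{-1/5}(R/r)^{1+\alpha}$, which implies the assertion.
\end{proof}

\subsection{Viscous heating}

By \eqref{F2}, there is $c_0\in(0,1/2)$ such that $H(t,y)>2c_0H(t,x)$ whenever $|x-y|\le r$. For $0<M\le C_0r^{-3}$, put
\[
X=M\,|\{H>c_0M\}|,\qquad J=\iint_{\{M<H\le2M\}}|\bD_0\vu|^2 .
\]

\begin{Lemma}\label{LH}
Let $\Theta\ge1$ and $B=\Theta^{4-\Lambda}+\Theta^{1/4}M^{1/5}$. Then
\begin{equation}\label{F4}
J\lesssim\Theta^{1-\Lambda}+\frac{\Theta^{4-\Lambda}X}{r^2M}+\frac{B\,\Phi}{rM}+\frac{B\,X^{1/2}}{rM^{5/6}} .
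\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{A14}, the contribution of the hot set $\{\vt>\Theta\}$ is $\lesssim\Theta^{1-\Lambda}$.

For the cold set, use \eqref{A8} with $h(\vt)=(1+\vt)^{-\Lambda}\chi_1(\vt/\Theta)$. Here $\chi_1$ is smooth and non-increasing, and $1_{[0,1]}\le\chi_1\le1_{[0,2]}$. We normalize $K_h(0)=0$. By \eqref{A1} and $\Lambda>7/4$,
\[
h\,\bS_\delta:\bD\vu\gtrsim1_{\{\vt\le\Theta\}}|\bD_0\vu|^2,\qquad 0\le K_h\lesssim\Theta^{4-\Lambda},
\]
\[
Q_h+|\pi_h|+\vr|\partial_\vr Q_h|\lesssim\Theta^{4-\Lambda}+\Theta^{1/4}\vr^{1/3}.
\]
The test function is $w=\chi_2(H/M)$, where $\chi_2$ is smooth and $1_{[1,2]}\le\chi_2\le1_{[1/2,4]}$. Denote
\[
A=\{M/2\le H\le4M\},\qquad \mathcal B=\big(\Theta^{4-\Lambda}+\Theta^{1/4}\vr^{1/3}\big)1_A .
\]
In view of \eqref{F2}, we get
\begin{equation}\label{F5}
\begin{split}
\iint_{\{\vt\le\Theta\}}w|\bD_0\vu|^2\lesssim{}&\frac{\Theta^{4-\Lambda}|A|}{r^2}+\esssup_t\int_\Omega\mathcal B\dx+\frac1{rM}\iint[\mathcal B]_r|\vc F|\\
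&+\iint\mathcal B\Big(\frac{|\vu|}r+|\Div\vu|+\omega\vr\Big).
\end{split}
\end{equation}

We have $|A|\le X/M$, and the time slices of $A$ satisfy $|A_t|\lesssim1/M$. If a ball of radius $r$ meets $A_t$, the integral of $\cE(t)$ over it is $\lesssim Mr^3$, and its center lies in $\{H>c_0M\}$. Averaging over such balls gives
\[
[\cE1_A]_r\lesssim M,\qquad \iint_A\cE\lesssim X .
\]
Since $\vr^{1/3}\lesssim\cE^{1/5}$, H\"older's inequality implies
\[
[\mathcal B]_r\lesssim B,\qquad \esssup_t\int_\Omega\mathcal B\dx\lesssim\frac BM,\qquad \|\mathcal B\|_2\lesssim B\Big(\frac XM\Big)^{1/2}.
\]
So the second and third terms on the right-hand side of \eqref{F5} are $\lesssim B\Phi/(rM)$. For the last term, we use
\[
\|\vu1_A\|_2\le\sup_t|A_t|^{1/3}\|\vu\|_{L^2(0,T;L^6)}\lesssim M^{-1/3},\qquad
\|\Div\vu\|_2+\|\omega\vr\|_2\lesssim1\lesssim r^{-1}M^{-1/3}.
\]
This proves \eqref{F4}.
\end{proof}

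\subsection{Choice of the temperature threshold}

\begin{Lemma}\label{LS}
There are $\alpha,\beta>0$, depending only on $\Lambda$, such that for all $0<r\le1$,
\begin{equation}\label{F6}
r\iint[\cE]_r|\bD_0\vu|+r\Big(\iint\big(1+[\cE]_r\big)^{\frac{1+\Lambda}4}|\bD_0\vu|^2\Big)^{1/2}\lesssim r^\beta\,\Phi^{1-\alpha/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $r\le1/2$. Write $M=C_0r^{-\lambda}$ with $15/8<\lambda\le3$, and set
\[
y=\frac{8\lambda}{15}-1,\qquad z=\frac{8y}9,\qquad \Theta=r^{-z},\qquad b=\max\Big\{(4-\Lambda)z,\ \frac z4+\frac\lambda5\Big\}.
\]
Then $\Theta\ge1$ and $B\lesssim r^{-b}$. Lemma \ref{LP} gives $X\lesssim(\Phi r^{y-\alpha})^{1-\alpha}\le\Phi^{1-\alpha}r^{y-2\alpha}$. Lemma \ref{LH} then gives $J\lesssim\Phi\,r^{j-2\alpha}$, where
\[
j=\min\Big\{(\Lambda-1)z,\ \ \lambda+y-2-(4-\Lambda)z,\ \ \lambda-1-b,\ \ \frac{5\lambda}6+\frac y2-1-b\Big\}.
\]
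Put $j_*=\max\big\{\lambda-y-2,\ \frac{1+\Lambda}4\lambda-2\big\}$. We obtain
\begin{equation}\label{F7}
r^2MXJ+r^2M^{\frac{1+\Lambda}4}J\lesssim\Phi^{2-\alpha}\,r^{\,j-j_*-4\alpha}.
\end{equation}
By the Cauchy--Schwarz inequality, the left-hand side of \eqref{F7} dominates the square of the contribution of $\{M<H\le2M\}$ to \eqref{F6}.

The difference $j-j_*$ is a minimum of functions that are affine in $\lambda$ and in $\Lambda$ separately. It is therefore concave in each of the two variables. At the corners of the rectangle $[2,3]\times[7/4,11/4]$, the values are:
\[
\begin{array}{c|cccc}
(\lambda,\Lambda)&(2,7/4)&(3,7/4)&(2,11/4)&(3,11/4)\\ \hline
j&-1/15&2/5&-1/135&14/15\\
j_*&-1/15&2/5&-1/15&13/16
\end{array}
\]
Hence $j-j_*>0$ for $2\le\lambda\le3$ and $7/4<\Lambda\le11/4$. By continuity, there is a small $\alpha=\alpha(\Lambda)>0$ such that $j-j_*\ge6\alpha$ for $2-2\alpha\le\lambda\le3$. This fixes $\alpha$.

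There are $\lesssim|\log r|$ dyadic levels $M$ in this range of $\lambda$, and each contributes $\lesssim r^\alpha\Phi^{1-\alpha/2}$ to \eqref{F6}. On the remaining set we have $H\lesssim r^{-2+2\alpha}$. Since $\|H\|_1+\|\bD_0\vu\|_2\lesssim1$ and $1+\Lambda\le4$, its contribution is $\lesssim r^\alpha$. Thus \eqref{F6} holds with $\beta=\alpha/2$.
\end{proof}

\subsection{Conclusion}

Let $\phi$ be a Schwartz function whose Fourier transform has compact support and equals one near the origin. Set $\vu^{(r)}=r^{-3}\phi(\cdot/r)*\vu$, so that
\begin{equation}\label{F8}
\|\vu^{(r)}\|_{L^2(0,T;L^\infty)}\lesssim r^{-1/2}.
\end{equation}

\begin{Proposition}[Flux estimate]\label{PF}
We have $\Phi\lesssim1$. For $r=1,\frac12,\frac14,\dots$,
\begin{equation}\label{F9}
\iint\big(\cE+|\bS_\delta|\big)|\vu-\vu^{(r)}|\lesssim r^\beta .
\end{equation}
Moreover, there is $\nu=\nu(\Lambda)>0$ such that, for any measurable $\psi$ with $0\le\psi\le1$,
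\begin{equation}\label{F10}
\iint\psi\,|\bS_\delta||\vu|\lesssim\Big(\esssup_t\int_\Omega\psi\dx\Big)^\nu .
\end{equation}
\end{Proposition}

\begin{proof}
The symbol of $\bD_0$ is injective at every non-zero frequency. It therefore has a smooth left inverse, homogeneous of degree $-1$. The multiplier defining $\vu^{(r/2)}-\vu^{(r)}$ is supported in an annulus. Hence this difference equals $r$ times the convolution of $\bD_0\vu$ with a Schwartz kernel at scale $r$, and
\[
|\vu^{(r/2)}-\vu^{(r)}|\lesssim r\,[\,|\bD_0\vu|\,]_r .
\]
By \eqref{A14} and Jensen's inequality, $[\,|\bS_\delta|\,]_r\lesssim[\sigma]_r^{1/2}(1+[\cE]_r)^{(1+\Lambda)/8}$. Lemma \ref{LS} therefore gives
\[
\iint\big(\cE+|\bS_\delta|\big)|\vu^{(r/2)}-\vu^{(r)}|\lesssim r\iint\big[\cE+|\bS_\delta|\big]_r|\bD_0\vu|\lesssim r^\beta\Phi^{1-\alpha/2}.
\]
We sum over the dyadic scales and use \eqref{F8} with $r=1$. This yields $\Phi\lesssim\Phi^{1-\alpha/2}$. As $\Phi$ is finite, we conclude that $\Phi\lesssim1$, and \eqref{F9} follows.

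Finally, let $v=\esssup_t\int_\Omega\psi\dx\le1$. By \eqref{F9}, \eqref{F8}, and \eqref{B2}, the left-hand side of \eqref{F10} is $\lesssim r^\beta+r^{-1/2}v^{1/32}$. Optimizing in $r$ gives \eqref{F10}.
\end{proof}

\section{Asymptotic limit of the approximate solutions}\label{L}

We denote the solutions of Proposition \ref{PA} by $(\vr_\delta,\vu_\delta,\vt_\delta)$ and let $\delta\to0$. By \eqref{B1}--\eqref{B3}, (AL), Lemma \ref{LT}, \eqref{F1}, and Proposition \ref{PF},
\begin{gather*}
\vr_\delta\to\vr\ \mbox{ in } C_{\rm weak}([0,T];L^{5/3}),\qquad \vm_\delta\to\vr\vu\ \mbox{ in } C_{\rm weak}([0,T];L^{5/4}),\\
\vu_\delta\to\vu\ \mbox{ weakly in } L^2(0,T;W^{1,2}),\qquad \vt_\delta\to\vt>0\ \mbox{ a.e.},\\
\vr_\delta\vu_\delta\otimes\vu_\delta\to\vr\vu\otimes\vu,\quad \bS_\delta\to\bS\ \mbox{ weakly in } L^{6/5},\qquad \vc q_\delta\to\vc q\ \mbox{ weakly in } L^{17/16},
\end{gather*}
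where $\bS$ and $\vc q$ are given by \eqref{i4}.

\subsection{Pressure}

Let $b\in C^1[0,\infty)$ have compactly supported derivative. Set $\bpsi_\delta=\Grad\Del^{-1}b(\vr_\delta)$, where $\Del^{-1}$ acts on the part with zero mean. The renormalized equation \eqref{A4} gives
\begin{equation}\label{L1}
\partial_t\bpsi_\delta=-\Grad\Del^{-1}\Big(\Div(b\vu_\delta)+(\vr_\delta b'-b)\Div\vu_\delta+\omega\vr_\delta^2b'\Big).
\end{equation}

First choose $1_{[2N,\infty)}\le b\le1_{[N,\infty)}$ with $|zb'(z)|\lesssim1$. The sets $\{\vr_\delta(t)\ge N\}$ have measure $\lesssim1/N$. Hence the norms of $\bpsi_\delta$ in $L^\infty(0,T;W^{1,6})$ and of $\partial_t\bpsi_\delta$ in $L^2(0,T;L^{30/7})$ are bounded by a negative power of $N$. The momenta $\vm_\delta$ are bounded in $L^2(0,T;L^{30/23})$. Testing \eqref{A5} with $\bpsi_\delta$, we get
\[
\sup_\delta\iint_{\{\vr_\delta\ge2N\}}p_\delta\to0\quad\mbox{as } N\to\infty .
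\]
Together with \eqref{B2}, this shows that the pressures $p_\delta=p(\vr_\delta,\vt_\delta)$ are equi-integrable. So \eqref{i2} holds weakly with $\Ov p$ in place of $p$.

\subsection{Strong convergence of the density}

We follow the method of \cite{Li}, \cite{FNP}. Because of the growth of the viscosity, we estimate the oscillations pointwise.

Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$, and $T_1(z)=2$ for $z\ge3$. Take $b=T_k$ and $\varphi\in C_c^\infty((0,T)\times\Omega)$. Then $T_k(\vr_\delta)\to\Ov{T_k}$ in $C_{\rm weak}([0,T];L^q)$ for all $q<\infty$, and $\bpsi_\delta\to\bpsi=\Grad\Del^{-1}\Ov{T_k}$ uniformly. Moreover,
\begin{equation}\label{L2}
\partial_t\Ov{T_k}+\Div(\Ov{T_k}\vu)+\Ov{(\vr T_k'-T_k)\Div\vu}=0 .
\end{equation}

We test \eqref{A5} with $\varphi\bpsi_\delta$ and the limit momentum equation with $\varphi\bpsi$. Write $\mathcal R_{ij}=\partial_i\partial_j\Del^{-1}$. Up to an error that vanishes with $\delta$, the convective term and the first term of \eqref{L1} combine to
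\[
\sum_{i,j}\iint u_{\delta,j}\Big(\varphi m_{\delta,i}\,\mathcal R_{ij}[T_k(\vr_\delta)]-T_k(\vr_\delta)\,\mathcal R_{ij}[\varphi m_{\delta,i}]\Big).
\]
By the Div--Curl lemma, the bracket, summed over $i$, converges to the corresponding expression for the limit. The convergence is weak in $L^q(\Omega)$, $6/5<q<5/4$, at every time, and hence strong in $L^2(0,T;W^{-1,2})$. The other terms of \eqref{L1} pass to the limit because $\vm_\delta$ converges strongly in $L^2(0,T;W^{-1,2})$. We arrive at the effective viscous flux identity
\begin{equation}\label{L3}
\Cov(p,T_k)=\Cov(\bS,\Grad\bpsi).
\end{equation}

The fields $\bpsi_\delta$ are gradients and converge uniformly. Integrating by parts against a cut-off, we find
\[
\Cov(\bD\vu,\Grad\bpsi)=\Cov(\Div\vu,T_k),\qquad \Var(\Grad\bpsi)=\Var(T_k).
\]
Since the temperature converges a.e., \eqref{L3} has two consequences:
\begin{equation}\label{L4}
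\Cov(p,T_k)=\Big(\frac43\mu(\vt)+\eta(\vt)\Big)\Cov(\Div\vu,T_k),\qquad
\Cov(p,T_k)\le\Sigma\,\Var(T_k)^{1/2}.
\end{equation}
Here $\Sigma^2=\Ov{|\bS|^2}$. By \eqref{A14} and Fatou's lemma for Young measures, $(1+\vt)^{-1-\Lambda}\Sigma^2\in L^1$. As in \eqref{B2}, this gives $\Sigma\in L^{6/5}$.

By \eqref{A3},
\[
\big(p(z_1,\vt)-p(z_2,\vt)\big)\big(T_k(z_1)-T_k(z_2)\big)\gtrsim|T_k(z_1)-T_k(z_2)|^{8/3}.
\]
Integrating in both variables against the Young measure, we get $\Cov(p,T_k)\gtrsim\Var(T_k)^{4/3}$. Hence \eqref{L4} yields
\begin{equation}\label{L5}
\Cov(\Div\vu,T_k)\ge0,\qquad \Var(T_k)^{1/2}\lesssim U:=\Sigma^{3/5}\in L^2((0,T)\times\Omega).
\end{equation}
Letting $k\to\infty$, we also obtain $\Var(\vr)^{1/2}\lesssim U$.

Next, we renormalize \eqref{L2} by a function $b$ with $b'=0$ on $[N,\infty)$. The resulting source term is bounded by a multiple of
\[
1_{\{\Ov{T_k}\le N\}}\Big(\Ov{T_k^2\,1_{\{\vr\ge k\}}}\Big)^{1/2}\Big(\Ov{|\Div\vu|^2}\Big)^{1/2}.
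\]
The product of the first two factors is $\lesssim N+U$. It tends to zero a.e. as $k\to\infty$, because $\Var(\vr)<\infty$. The last factor belongs to $L^2$. By dominated convergence, $(\vr,\vu)$ satisfies the renormalized equation of continuity. The initial data are included by extending the density by its initial value, and the velocity by zero, to $t<0$.

Finally, let $L_k(z)=z\int_1^zT_k(\xi)\xi^{-2}\,{\rm d}\xi$. This function is affine for large $z$ and is an admissible renormalization, by approximation near $z=0$. Comparing the equations for $L_k(\vr_\delta)$ and $L_k(\vr)$, and using \eqref{B3}, we obtain
\[
\int_\Omega\big(\Ov{L_k}-L_k(\vr)\big)(\tau)\dx+\int_0^\tau\!\!\int_\Omega\Cov(\Div\vu,T_k)\dx\,{\rm d}t
=\int_0^\tau\!\!\int_\Omega\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu\dx\,{\rm d}t .
\]
Here $|T_k(\vr)-\Ov{T_k}|\le\Var(\vr)^{1/2}\lesssim U$, so the right-hand side tends to zero as $k\to\infty$. By \eqref{L5}, $\Ov{\vr\log\vr}=\vr\log\vr$. Consequently, $\vr_\delta\to\vr$ a.e.

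It follows that $p_\delta$, $\vr_\delta e_\delta$, and $\vr_\delta s_\delta$ converge strongly in $L^1$. Also, $\sqrt{\vr_\delta}\vu_\delta\to\sqrt\vr\vu$ in $L^2$, since weak convergence is accompanied by convergence of the norms. With \eqref{B1}, this gives
\begin{equation}\label{L6}
\cE_\delta\to E,\qquad p_\delta\to p(\vr,\vt),\qquad \delta|\vu_\delta|^2\to0\qquad\mbox{in } L^2(0,T;L^1).
\end{equation}
The momentum equation and the total energy balance follow. In the entropy inequality, $\vr_\delta s_\delta$ converges strongly in $L^2(0,T;L^{6/5})$, $K_{1/\vt}(\vt_\delta)$ converges in $L^1$, and the production is weakly lower semi-continuous. Thus $(\vr,\vu,\vt)$ is a weak solution in the sense of Definition \ref{D}.

\subsection{Energy equation}

For fixed $r$, the functions $[\cE_\delta]_r$ are uniformly bounded and converge to $[E]_r$ in measure. By weak lower semi-continuity, the limit satisfies \eqref{F6} with $E$ in place of $\cE$ and a constant in place of $\Phi$. The proof of Proposition \ref{PF} then shows that \eqref{F9} and \eqref{F10} hold for $E$, $\bS$, and $\vu$. In particular, we obtain \eqref{T1}.

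\subsubsection{Convective flux}

Let $G_\delta=\frac12\vr_\delta|\vu_\delta|^2+\vr_\delta e_\delta+p_\delta$. By \eqref{L6} and \eqref{F8}, we have $G_\delta\vu_\delta^{(r)}\to(E+p)\vu^{(r)}$ in the sense of measures for each fixed $r$. By \eqref{F9}, the remainders are $\lesssim r^\beta$ in $L^1$, uniformly in $\delta$. Hence $G_\delta\vu_\delta\to(E+p)\vu$.

Let $\mathfrak F$ be the weak-$*$ limit of $\bS\vu-\bS_\delta\vu_\delta$, which is bounded in $L^1$. Letting $\delta\to0$ in \eqref{A9} and using \eqref{B3}, we get \eqref{T2}.

\subsubsection{Viscous flux}

It remains to prove \eqref{T3}. Fix $\varphi$ as in the statement, and put
\[
v=\esssup_t\int_{\{\vr(t,\cdot)=0\}}\varphi\dx .
\]
Let $b$ be smooth with $1_{[0,1]}\le b\le1_{[0,2]}$, and consider
\[
g_{\delta,\ell}(t)=\int_\Omega\varphi\,b(\vr_\delta/\ell)\dx,\qquad 0<\ell<1 .
\]
By the renormalized equation \eqref{A4}, these functions are bounded in $W^{1,2}(0,T)$, uniformly in $\delta$ and $\ell$. So they form a precompact set in $C[0,T]$. If we let first $\delta\to0$ and then $\ell\to0$, their limit equals $\int_{\{\vr(t,\cdot)=0\}}\varphi\dx$ for a.a. $t$. Therefore
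\[
\lim_{\ell\to0}\lim_{\delta\to0}\max_tg_{\delta,\ell}(t)=v .
\]
The bound on the kinetic energy gives
\[
\int_{\{|\vu_\delta(t,\cdot)|>V\}}\varphi\dx\le g_{\delta,\ell}(t)+\frac C{\ell V^2},
\]
and the analogous inequality holds for the limit. Applying \eqref{F10}, we obtain
\begin{equation}\label{L7}
\limsup_{V\to\infty}\limsup_{\delta\to0}\Big(\iint_{\{|\vu_\delta|>V\}}\varphi|\bS_\delta||\vu_\delta|+\iint_{\{|\vu|>V\}}\varphi|\bS||\vu|\Big)\lesssim v^\nu .
\end{equation}
Estimate \eqref{F10} also gives
\begin{equation}\label{L8}
\iint_{\{\vr=0\}}\varphi\big(|\bS_\delta||\vu_\delta|+|\bS||\vu|\big)\lesssim v^\nu .
\end{equation}

On the set $\{\vr>0\}$, we have $\vu_\delta\to\vu$ in measure, since both $\vr_\delta$ and $\sqrt{\vr_\delta}\vu_\delta$ converge strongly. Let $\Pi_V$ be the projection of $R^3$ onto the ball of radius $V$. Then, for fixed $V$,
\[
1_{\{\vr>0\}}\big(\bS_\delta\,\Pi_V(\vu_\delta)-\bS\,\Pi_V(\vu)\big)\to0\quad\mbox{weakly in } L^1 .
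\]
Combining this with \eqref{L7} and \eqref{L8}, we see that $|\int\varphi\,\vc w\cdot{\rm d}\mathfrak F|\lesssim v^\nu$ for any continuous $\vc w$ with $|\vc w|\le1$. This is \eqref{T3}.

If $\vr>0$ a.e. in an open set, then $v=0$ for every $\varphi$ supported there, so $\mathfrak F$ vanishes in that set. The proof of Theorem \ref{T} is complete.

\section{Concluding remarks}

The bound \eqref{T1} and the identification of the convective flux $(E+p)\vu$ are unconditional. What we have not proved is that $\mathfrak F=0$ in the presence of vacuum. This measure comes only from the product $\bS\vu$. In a vacuum zone the fluid has no inertia, and our estimates do not exclude oscillations or concentrations of the velocity in time. As in \cite{FeNo}, \cite{FeNoB}, the entropy balance remains an inequality. Weak--strong uniqueness in the range \eqref{w4} is not addressed here.

Two hypotheses are essential to the method. The growth of the viscosity enters through the exponents in Lemma \ref{LS}, and the argument does not reach the range $\Lambda\le1$ of \cite{FeNoB}. Sommerfeld's bound limits the heat that a dense gas can absorb while staying cold. With the classical heat capacity $\vr$ in place of $\vr^{1/3}\vt$, the third term in \eqref{F4} would be too large.

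We have worked with periodic boundary conditions. A control volume inside the flow is nevertheless an open system, and away from vacuum Theorem \ref{T} shows that its exchange of energy with the rest of the fluid is given exactly by the classical flux. To carry the result up to a physical inflow or outflow boundary, one would need boundary versions of Lemmas \ref{LP} and \ref{LH}.

\end{document}
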